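\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\Rev}{\operatorname{Rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{How Far Is BIC from DIC?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine the worst-case price of dominant strategies with independent multidimensional types. Suppose outcomes have a symmetric convex cost whose elasticity is bounded away from one and infinity. Then every Bayesian mechanism can be reproduced in dominant strategies, at no greater expected cost, once it is scaled down by a factor of order \(\log^2 r\), where \(r\) is the incentive rank. This order is sharp and does not depend on the number of agents or on the priors. In every dimension above one, the exact price is a \(K\)-convexity constant of the cost function, and it equals one if and only if the cost is quadratic. With \(m\) alternatives and hard feasibility constraints, the sharp factor is of order \(\log m\) when truth-telling may fail to be optimal against a \(1/m\) share of the opponents' profiles.
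\end{abstract}

\section{Introduction}

A mechanism is Bayesian incentive compatible (BIC) if an agent who knows only the distribution of the others' types does best by telling the truth. It is dominant-strategy incentive compatible (DIC) if the truth would remain best after she saw their reports. With independent scalar types and linear utilities, the stronger requirement is free \citep{MV10,GGKMS}. \citet{W26} shows that no universal equivalence goes further: it fails in some environment as soon as the \textit{incentive rank}, the number of dimensions along which types disagree, exceeds one. I ask how large the failure can be. How much does a designer facing multidimensional types give up by insisting on dominant strategies, and does the loss compound as agents are added?

I hold fixed a technology: outcomes are vectors, agents value them linearly, and the designer bears a convex cost. The agents, their finite type sets, and their independent priors are arbitrary. The \textit{price of dominant strategies} is the factor by which a BIC mechanism must be scaled down before a DIC mechanism can deliver its interim utilities and its revenue at no greater expected cost. A price of one means that the equivalence holds.

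My main result concerns symmetric costs whose elasticity is bounded away from one and infinity. With \(n\) agents and incentive rank \(r\geq2\), the worst-case price has order exactly
\[
\min\{n,\ \log^2 r\}.
\]
The loss therefore stays bounded as the population grows, and it grows very slowly with the dimension of private information. Behind this rate is an exact formula for the price of any cost function in dimension at least two. The formula shows that the equivalence survives at \textit{every} rank if and only if the cost is quadratic. It also identifies the norms, among them \(\ell_s\) for \(1<s<\infty\), for which the price is bounded even as the rank grows. A second theorem gives a sharp logarithmic bound in every finite social-choice environment, where feasibility is a hard constraint, if dominance is required only with high probability.

For the upper bound, I replace the allocation rule by the sum of the agents' interim effects on it. The resulting rule is DIC, and I control its cost by adapting the proof of Pisier's inequality. For the lower bound, I build a norm under which this additive rule is expensive. I then show that in dimension two or more, a few rare types force every payoff-equivalent DIC mechanism to use it.

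\section{Environment and the price of dominant strategies}

A \textit{cost function} is a convex \(c\colon\R^d\to[0,\infty)\) that vanishes only at the origin and satisfies \(c(x)/|x|\to\infty\) as \(|x|\to\infty\). Here \(|\cdot|\) is the Euclidean norm, and logarithms are natural unless indicated. One may think of \(x\) as a list of changes to a status quo policy or of net trades. For \(1<\alpha\leq\beta<\infty\), I call \(c\) \textit{\((\alpha,\beta)\)-regular} if
\begin{equation}\label{eq:regular}
c(-x)=c(x)\quad\text{and}\quad \lambda^\alpha c(x)\leq c(\lambda x)\leq\lambda^\beta c(x)\qquad\text{for all }x\text{ and }\lambda\geq1.
\end{equation}
For example, \(\|x\|^\gamma\) is \((\gamma,\gamma)\)-regular for any norm and any \(\gamma>1\).

An \textit{environment} consists of a cost function, agents \(i=1,\dots,n\), finite type sets \(T_i\subset\R^d\), and independent full-support priors \(\mu_i\). Type \(t_i\) obtains \(t_i\cdot x-p_i\) from outcome \(x\) and payment \(p_i\). The \textit{incentive rank} is
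\[
r\coloneqq\dim\operatorname{span}\{t_i-t_i'\colon 1\leq i\leq n,\ t_i,t_i'\in T_i\}.
\]
With a common type set, this is the incentive rank of \citet{W26}.

A mechanism \(M=(x,p)\) assigns an outcome \(x(t)\in\R^d\) and payments \(p_i(t)\in\R\) to each report profile.\footnote{Replacing a random outcome by its mean preserves all utilities and weakly lowers the cost. The lower bounds below therefore apply to randomized mechanisms as well.} Its interim allocations, payments, and utilities are
\[
X_i(t_i)\coloneqq\E[x\mid t_i],\qquad \bar p_i(t_i)\coloneqq\E[p_i\mid t_i],\qquad U_i(t_i)\coloneqq t_i\cdot X_i(t_i)-\bar p_i(t_i).
\]
It is BIC if \(s=t_i\) maximizes \(t_i\cdot X_i(s)-\bar p_i(s)\) over \(s\in T_i\) for all \(i\) and \(t_i\). It is DIC if \(s=t_i\) maximizes \(t_i\cdot x(s,t_{-i})-p_i(s,t_{-i})\) for all \(i\), \(t_i\), and \(t_{-i}\). Write \(\Rev(M)\coloneqq\sum_i\E p_i\) and \(\Cost(M)\coloneqq\E c(x)\).

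\begin{definition}
For \(\Lambda\geq1\), a \textit{\(\Lambda\)-copy} of \(M\) is a DIC mechanism \(M'\) with
\[
U_i'=U_i/\Lambda\ \text{ for all }i,\qquad \Rev(M')=\Rev(M)/\Lambda,\qquad \Cost(M')\leq\Cost(M).
\]
The \textit{price of dominant strategies} \(\Lambda_n(c)\) is the infimum of the \(\Lambda\geq1\) such that every BIC mechanism, in every \(n\)-agent environment with cost \(c\), has a \(\Lambda\)-copy.
\end{definition}

A \(1\)-copy gives every type the same interim utility and generates at least as much surplus net of cost. Scaling down a \(\Lambda\)-copy produces a \(\Lambda'\)-copy for any \(\Lambda'>\Lambda\). If \(c=\|\cdot\|^\gamma\), scaling it up by \(\Lambda\) reproduces the original utilities and revenue exactly, at no more than \(\Lambda^\gamma\) times the cost.

\section{The additive projection}

A \textit{product space} is a product \(\Omega=\Omega_1\times\dots\times\Omega_n\) of finite probability spaces with full support. The \textit{additive projection} of \(f\colon\Omega\to\R^d\) is
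\[
Pf(\omega)\coloneqq\E f+\sum_{i=1}^n\big(\E[f\mid\omega_i]-\E f\big).
\]
It has the same conditional mean as \(f\) given any one coordinate. I call \(f\) \textit{additive} if it is a sum of functions of one coordinate each, or equivalently if \(Pf=f\).

\begin{lemma}\label{lem:additive}
If \((x,p)\) is BIC, then the mechanism with allocation rule \(Px\) and payments \(\bar p_i(t_i)\) is DIC. It has the same interim utilities and revenue.
\end{lemma}

\begin{proof}
Type \(t_i\) who reports \(s\) against \(t_{-i}\) obtains
\[
t_i\cdot X_i(s)-\bar p_i(s)+t_i\cdot\sum_{j\neq i}\big(X_j(t_j)-\E x\big).
\]
The last term has mean zero and does not depend on \(s\). By BIC, \(s=t_i\) maximizes the rest.
\end{proof}

The only issue, then, is the cost of \(Px\). Define
\[
K_n(c)\coloneqq\inf\big\{\Lambda\geq1\colon \E c(Pf/\Lambda)\leq\E c(f)\text{ for all }f\text{ on all }n\text{-fold product spaces}\big\}.
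\]
By continuity, the infimum is attained when finite. For \(c=\|\cdot\|^2\) and uniform signs \(\omega_i=\pm1\), the norm of \(P-\E\) is the classical \(K\)-convexity constant. The quantity \(K_n\) is its analogue for arbitrary independent priors.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item For \(1<\alpha\leq\beta<\infty\), there is a constant \(C=C(\alpha,\beta)\) such that, in every environment with \((\alpha,\beta)\)-regular cost, \(n\) agents, and incentive rank \(r\), every BIC mechanism has a \(\Lambda\)-copy with
\[
\Lambda\leq C\min\{n,\ \log^2(r+2)\}.
\]
\item There is an absolute constant \(\kappa>0\) such that, for all \(n\geq1\) and \(r\geq2\), some norm on \(\R^r\) satisfies
\[
\Lambda_n(\|\cdot\|^\gamma)\geq\kappa\min\{n,\ \log^2r\}\qquad\text{for every }\gamma>1.
\]
\item For every \(n\) and every cost function on \(\R^d\) with \(d\geq2\),
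\[
\Lambda_n(c)=K_n(c).
\]
\end{enumerate}
\end{theorem}

Part (iii) says that, in the worst case, no DIC mechanism improves on the additive projection. Parts (i) and (ii) evaluate that worst case. Before proving the theorem, I draw three consequences.

\begin{corollary}\label{cor:quadratic}
Let \(d,n\geq2\). Every BIC mechanism in every \(n\)-agent environment with cost \(c\) has a \(1\)-copy if and only if \(c\) is a quadratic form.
\end{corollary}

\begin{proof}
If \(c\) is a quadratic form, \(P\) is an orthogonal projection for the Hilbert norm \((\E c(f))^{1/2}\), and Lemma~\ref{lem:additive} supplies a \(1\)-copy.

Conversely, part (iii) gives \(\E c(Pf)\leq\E c(f)\) for all \(f\). Because \(P\) commutes with adding constants, this inequality also holds for every translate of \(c\), and hence for every mollification \(c_\varepsilon\). Let \(\omega_1,\omega_2\) be uniform signs and take \(f=z+\omega_1v+\omega_2w+s\,\omega_1\omega_2h\). The projection deletes the last term, so \(s=0\) minimizes \(\E c_\varepsilon(f)\). As \(h\) is arbitrary,
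\[
\E\big[\omega_1\omega_2\nabla c_\varepsilon(z+\omega_1v+\omega_2w)\big]=0\qquad\text{for all }z,v,w.
\]
Differentiating in \(v\) and \(w\) at zero shows that the third derivatives of \(c_\varepsilon\) vanish. Thus \(c_\varepsilon\) is a polynomial of degree at most two, and so is its limit \(c\). Since \(c\geq0=c(0)\), it is a quadratic form.
\end{proof}

The next corollary and the upper bound both use the Hoeffding decomposition. Let \(\E_i\) average over coordinate \(i\), and define operators \(N_z\) and \(P_k\) by
\[
N_z\coloneqq\prod_{i=1}^n\big(\E_i+z(I-\E_i)\big)=\sum_{k=0}^nz^kP_k.
\]
Then \(P_0=\E\) and \(P=P_0+P_1\). For \(z\in[0,1]\), \(N_zf\) is the expectation of \(f\) after each coordinate is independently kept with probability \(z\) and otherwise redrawn. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E c(N_zf)\leq\E c(f)\qquad\text{for }z\in[0,1].
\end{equation}

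A Banach space \textit{contains the spaces \(\ell_1^k\) uniformly} if, for every \(k\), it has a subspace that is \(2\)-isomorphic to \(\ell_1^k\).

\begin{corollary}\label{cor:dimensionfree}
Let \(Y\) be an infinite-dimensional Banach space and let \(\gamma>1\). The prices \(\Lambda_n(\|\cdot\|^\gamma)\) are bounded, over all \(n\) and all subspaces of \(Y\) of finite dimension at least two, if and only if \(Y\) does not contain the spaces \(\ell_1^k\) uniformly.
\end{corollary}

In particular, for \(1<s<\infty\) the cost \((\sum_j|x_j|^s)^{\gamma/s}\) has a price bounded in terms of \(s\) and \(\gamma\) alone, however many goods and agents there are.

\begin{proof}
By part (iii), the prices are bounded exactly when \(P\) is bounded on \(L^\gamma(\Omega;Y)\) uniformly over product spaces. I use two theorems of \citet{P82}. First, \(Y\) does not contain the \(\ell_1^k\) uniformly if and only if \(P_1\) is uniformly bounded on \(L^\gamma(\{\pm1\}^n;Y)\). This gives necessity. Second, for such \(Y\) (complexified), every continuous convolution semigroup of symmetric probability measures on a compact abelian group \(G\) extends to a bounded holomorphic semigroup on \(L^\gamma(G;Y)\) in some sector \(|\arg\zeta|<\varphi\).

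Apply the second theorem to \(N_{e^{-\zeta}}\) on a countable product of circles. Every product space is a coordinatewise measure-preserving image of finitely many of these circles. Hence \(\sum_ke^{-k\zeta}P_k\) is bounded throughout the sector, uniformly over product spaces. Choose \(u>0\) so that the segment from \(u-\mathrm i\pi\) to \(u+\mathrm i\pi\) lies in the sector. Then
\[
P_1=\frac1{2\pi}\int_{-\pi}^{\pi}e^{u+\mathrm iv}N_{e^{-u-\mathrm iv}}\,dv
\]
is uniformly bounded.
\end{proof}

The price also governs optimal design. An \textit{objective} is a linear function of the interim utilities and revenue, minus the expected cost. Profit and weighted welfare are examples. Let \(V_{\rm BIC}\) and \(V_{\rm DIC}\) be its suprema over the two classes of mechanisms, either both with or both without the participation constraints \(U_i\geq0\).

\begin{corollary}\label{cor:values}
If \(c\) is \((\alpha,\beta)\)-regular, then for every objective,
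\[
V_{\rm DIC}\geq\big(C\min\{n,\log^2(r+2)\}\big)^{-\alpha/(\alpha-1)}\,V_{\rm BIC}.
\]
If \(c=\|\cdot\|^\gamma\) and \(d\geq2\), then \(V_{\rm DIC}\geq\Lambda_n(c)^{-\gamma/(\gamma-1)}V_{\rm BIC}\). For every \(1\leq\Lambda<\Lambda_n(c)\), some \(n\)-agent environment and objective have \(V_{\rm DIC}<\Lambda^{-\gamma/(\gamma-1)}V_{\rm BIC}\).
\end{corollary}

\begin{proof}
Take a \(\Lambda\)-copy of \(M\) and divide it by \(\lambda\coloneqq\Lambda^{1/(\alpha-1)}\). Utilities and revenue are those of \(M\) divided by \(\Lambda\lambda=\lambda^\alpha\). By \eqref{eq:regular}, the cost is at most \(\Cost(M)/\lambda^\alpha\). Participation is preserved, so both lower bounds follow.

For the last claim, Proposition~\ref{prop:lower} below provides an environment and a BIC mechanism \(M\), with interim utilities \(U^*\), such that no DIC mechanism delivers \(U^*/\Lambda\) at cost at most \(\Cost(M)\). Let \(\Psi(U)\) be the least value of \(\Cost^{1/\gamma}\) among DIC mechanisms that deliver \(U\), or \(+\infty\) if there are none. The pairs \((x,U)\) generated by DIC mechanisms form a polyhedral cone, and a bound on cost bounds \(x\). Thus the minimum is attained, and \(\Psi\) is sublinear and lower semicontinuous. So there is a linear \(L\leq\Psi\) with \(L(U^*)>\Lambda\Cost(M)^{1/\gamma}\).

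Consider the objective \(L(U)-\Cost\). A DIC mechanism attains at most \(v\coloneqq\max_{s\geq0}(s-s^\gamma)\). A suitable multiple of \(M\) attains more than \(\max_{s\geq0}(\Lambda s-s^\gamma)=\Lambda^{\gamma/(\gamma-1)}v\). Finally, \(\Psi\) vanishes on the utility vectors generated by lump-sum transfers of either sign, and hence so does \(L\). Participation can therefore be ensured without changing the objective.
\end{proof}

\section{The upper bound}

The argument has three steps. I first show that an operator that is very small on scalar functions cannot raise a regular cost. I then write \(P_1\) as a signed average of the operators \(N_z\) plus such a remainder. Last, I discard the directions on which all types agree.

Throughout this section, fix \(\alpha\) and \(\beta\), and put \(a\coloneqq(1+\alpha)/2\), \(b\coloneqq2\beta\), and \(\varepsilon_0\coloneqq(\alpha-1)/(6\alpha-2)\). Operators on real functions act on vector-valued functions coordinate by coordinate.

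\begin{lemma}\label{lem:small}
Let \(c\) be \((\alpha,\beta)\)-regular on \(\R^r\). If a linear operator \(S\) has norm at most \(\varepsilon_0/r\) on both \(L^a(\Omega)\) and \(L^b(\Omega)\), then \(\E c(Sf)\leq\E c(f)\) for every \(f\colon\Omega\to\R^r\).
\end{lemma}

\begin{proof}
By Auerbach's lemma, every norm on \(\R^r\) has a basis of unit vectors whose coordinate functionals have norm one. Applying \(S\) to the \(r\) coordinates separately shows that \(S\) has norm at most \(\varepsilon_0\) on \(L^a(\Omega;\R^r)\) and \(L^b(\Omega;\R^r)\), for every norm on \(\R^r\).

For \(s>0\), let \(\|\cdot\|_s\) be the norm with unit ball \(\{c\leq s\}\). By \eqref{eq:regular}, \(\|x\|_s\leq(c(x)/s)^{1/\alpha}\) if \(c(x)>s\), and \(\|x\|_s\leq(c(x)/s)^{1/\beta}\) if \(c(x)\leq s\). Split \(f=f_1+f_2\), where \(f_1\coloneqq f\mathbf 1\{c(f)>s\}\). If \(c(Sf)>s\), then \(\|Sf_1\|_s\) or \(\|Sf_2\|_s\) exceeds \(1/2\). Chebyshev's inequality gives
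\begin{align*}
\Pr(c(Sf)>s)\leq{}&(2\varepsilon_0)^a\,\E\big[(c(f)/s)^{a/\alpha}\,\mathbf 1\{c(f)>s\}\big]\\
&+(2\varepsilon_0)^b\,\E\big[(c(f)/s)^{2}\,\mathbf 1\{c(f)\leq s\}\big].
\end{align*}
Integrate over \(s>0\). Since \(2\varepsilon_0<1\) and \(a,b>1\),
\[
\E c(Sf)\leq2\varepsilon_0\Big(\frac{2\alpha}{\alpha-1}+1\Big)\E c(f)=\E c(f).\qedhere
\]
\end{proof}

I use the following scalar theorem of \citet{B80} and \citet{K10}; see also \citet{RW19}. For each \(1<s<\infty\) there is a constant \(B_s\) such that, on every product space,
\begin{equation}\label{eq:BK}
\|P_k\|_{L^s\to L^s}\leq B_s^k\qquad\text{for all }k\geq1.
\end{equation}

\begin{proposition}\label{prop:K}
There is a constant \(C_0=C_0(\alpha,\beta)\) such that \(K_n(c)\leq C_0\log^2(r+2)\) for every \(n\) and every \((\alpha,\beta)\)-regular \(c\) on \(\R^r\).
\end{proposition}

\begin{proof}
Let \(B\coloneqq\max\{1,B_a,B_b\}\) and \(\sigma\coloneqq1/(4B)\). Let \(D\) be the least positive integer with \(4^{-D}\leq\varepsilon_0/r\), and put \(H\coloneqq2D^2/\sigma\). Markov's polynomial inequality states that
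\[
|g'(0)|\leq H\max_{[0,\sigma]}|g|
\]
for every polynomial \(g\) of degree at most \(D\). By the Hahn--Banach and Riesz theorems, there is a signed measure \(\nu\) on \([0,\sigma]\), of total variation at most \(H\), such that \(\int g\,d\nu=g'(0)\) for all these \(g\). Consequently,
\[
\int N_z\,d\nu(z)=P_1+HS,\qquad\text{where}\quad S\coloneqq\frac1H\sum_{k>D}\Big(\int z^k\,d\nu\Big)P_k.
\]
By \eqref{eq:BK}, the norm of \(S\) on \(L^a\) and on \(L^b\) is at most \(\sum_{k>D}(\sigma B)^k\leq4^{-D}\). So Lemma~\ref{lem:small} applies to \(S\). Now
\[
Pf=\E f+\int N_zf\,d\nu(z)-HSf.
\]
Thus \(Pf/(1+2H)\) is a convex combination of \(0\), \(\E f\), the functions \(\pm N_zf\), and \(-Sf\). Each has expected cost at most \(\E c(f)\), by symmetry, \eqref{eq:jensen}, and Lemma~\ref{lem:small}. Hence \(K_n(c)\leq1+2H=1+16BD^2\), and \(D\) is at most a constant multiple of \(\log(r+2)\).
\end{proof}

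\begin{proposition}\label{prop:upper}
In an environment with \((\alpha,\beta)\)-regular cost and incentive rank \(r\), every BIC mechanism has a \(3\Lambda\)-copy, where \(\Lambda\coloneqq\max\{1,C_0\log^2(r+2)\}\).
\end{proposition}

\begin{proof}
Let \(Z\) be the subspace orthogonal to all differences \(t_i-t_i'\). The quotient \(\R^d/Z\) has dimension \(r\), and \(\hat c(x+Z)\coloneqq\min_{z\in Z}c(x+z)\) is an \((\alpha,\beta)\)-regular cost function on it. Let \((x,p)\) be BIC. At each profile, choose \(y(t)\in Px(t)+Z\) to minimize \(c(y(t)/\Lambda)\). Proposition~\ref{prop:K}, applied to \(\hat c\), gives
\[
\E c(y/\Lambda)=\E\hat c\big(Px/\Lambda+Z\big)\leq\E\hat c(x+Z)\leq\E c(x).
\]
(If \(r=0\), then \(y=0\) and this is immediate.) Put \(x'\coloneqq y-\E y+\E x\). Convexity, symmetry, and Jensen's inequality give \(\E c(x'/(3\Lambda))\leq\E c(x)\).

The difference \(x'-Px\) lies in \(Z\) and has mean zero. Fix a type \(t_i^0\in T_i\) for each agent, and charge
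\[
p_i'(t)\coloneqq\bar p_i(t_i)+t_i^0\cdot\big(x'(t)-Px(t)\big).
\]
All types of agent \(i\) value \(x'-Px\) as \(t_i^0\) does. At every report profile, each type therefore obtains the same utility as in Lemma~\ref{lem:additive}, and expected revenue is unchanged. Dividing \((x',p')\) by \(3\Lambda\) produces the copy.
\end{proof}

\section{The lower bound}

\subsection{A matching obstruction}

I first exhibit a function whose additive projection is large. Each agent draws a label from a long list. The norm tests an outcome against every guess \(y\) of the label profile. The original outcome passes a test when \textit{some} agent matches the guess, whereas its additive projection counts \textit{how many} do. The point of the lemma is that all these tests fit into \(e^{O(\sqrt n)}\) dimensions.

\begin{lemma}\label{lem:obstruction}
There is an absolute constant \(A\geq1\) with the following property. If \(r\geq e^{A\sqrt n}\) and \(\Omega=\{1,\dots,8n\}^n\) has the uniform distribution, there are a norm on \(\R^r\) and a function \(f\colon\Omega\to\R^r\) such that
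\[
\|f(\omega)\|\leq\tfrac98\quad\text{and}\quad\|Pf(\omega)\|\geq\tfrac n2\qquad\text{for every }\omega.
\]
\end{lemma}

\begin{proof}
For \(\omega,y\in\Omega\), let \(s(\omega,y)\) be the number of \(i\) with \(\omega_i=y_i\). Define
\[
g(s)\coloneqq\frac{1-\cos(\pi\sqrt s)}2=\sum_{j\geq1}(-1)^{j+1}\gamma_j\Big(\frac sn\Big)^j,\qquad\gamma_j\coloneqq\frac{(\pi^2n)^j}{2(2j)!}.
\]
Then \(0\leq g\leq1\) on \([0,\infty)\), \(g(0)=0\), and \(g(1)=1\). Also \(\Gamma\coloneqq\sum_j\gamma_j\leq e^{\pi\sqrt n}\).

Draw \(j\) with probability \(\gamma_j/\Gamma\). Then draw, independently and uniformly, indices \(i_1,\dots,i_j\in\{1,\dots,n\}\) and functions \(h_1,\dots,h_j\colon\{1,\dots,8n\}\to\{\pm1\}\). Put
\[
\xi(\omega)\coloneqq\prod_{l=1}^jh_l(\omega_{i_l}),\qquad\zeta(y)\coloneqq(-1)^{j+1}\prod_{l=1}^jh_l(y_{i_l}).
\]
Given \(j\), the products \(h_l(\omega_{i_l})h_l(y_{i_l})\) are independent with mean \(s(\omega,y)/n\). So \(\Gamma\xi(\omega)\zeta(y)\) has mean \(g(s(\omega,y))\).

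Take \(r\) independent copies \((\xi_k,\zeta_k)\), and set \(F(\omega,y)\coloneqq(\Gamma/r)\sum_k\xi_k(\omega)\zeta_k(y)\). By Hoeffding's inequality and a union bound, the probability that
\begin{equation}\label{eq:approx}
|F(\omega,y)-g(s(\omega,y))|\leq\tfrac18\qquad\text{for all }\omega,y
\end{equation}
fails is at most \(2(8n)^{2n}\exp(-r/(128\Gamma^2))\). For a suitable absolute \(A\), this is less than one. Fix a realization that satisfies \eqref{eq:approx}, and define
\[
f(\omega)\coloneqq(\xi_k(\omega))_{k\leq r},\qquad\ell_y(x)\coloneqq\frac\Gamma r\sum_k\zeta_k(y)x_k,\qquad\|x\|\coloneqq\max\Big\{\max_k|x_k|,\ \max_y|\ell_y(x)|\Big\}.
\]
Since \(\ell_y(f(\omega))=F(\omega,y)\), we have \(\|f(\omega)\|\leq9/8\).

Fix \(y\) and let \(\omega\) be random. Some coordinate matches with probability at most \(1/8\), so \(\E F(\omega,y)\leq1/8+1/8\). Given \(\omega_i=y_i\), no other coordinate matches with probability at least \(7/8\), so \(\E[F(\omega,y)\mid\omega_i=y_i]\geq7/8-1/8\). Therefore
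\[
\ell_y(Pf(y))=\sum_i\E[F(\omega,y)\mid\omega_i=y_i]-(n-1)\E F(\omega,y)\geq\frac{3n}4-\frac{n-1}4\geq\frac n2.\qedhere
\]
\end{proof}

\subsection{Forcing additivity}

An expensive projection matters only if the designer cannot avoid it. The next lemma isolates the reason she cannot. It has no force in dimension one, where all directions are parallel.

\begin{lemma}\label{lem:parallel}
Suppose that each \(\Omega_i\) carries a connected graph and that each edge \(e\) is assigned a vector \(v_e\). Suppose that \(v_e\) and \(v_{e'}\) are linearly independent whenever \(e\) and \(e'\) belong to different agents. If moving one coordinate along an edge \(e\) always changes \(g\colon\Omega\to\R^d\) by a multiple of \(v_e\), then \(g\) is additive.
\end{lemma}

\begin{proof}
Take edges \(e\) of agent \(i\) and \(e'\) of agent \(j\neq i\), and fix the other coordinates. The mixed second difference of \(g\) along \(e\) and \(e'\) is a multiple of both \(v_e\) and \(v_{e'}\), so it is zero. Summing along paths shows that the effect of any change in \(\omega_i\) is independent of every other coordinate. Hence \(g\) is additive.
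\end{proof}

Fix a cost function on \(\R^d\) with \(d\geq2\), and a number \(\Lambda\) with \(1\leq\Lambda<K_n(c)\). There is a function \(f\) on a product space with marginals \(\mu_i\) such that
\begin{equation}\label{eq:violation}
\E c(Pf/\Lambda)>\E c(f).
\end{equation}
This inequality survives small perturbations of \(f\). Adding a mean-zero function of \(\omega_i\) shifts \(\E[f\mid\omega_i]\) by that function and leaves the other conditional means unchanged. Since \(d\geq2\), I may therefore assume two generic properties. For each \(i\), the points \(\E[f\mid\omega_i]\) are distinct. Moreover, any difference of two such points for agent \(i\) is linearly independent of any such difference for agent \(j\neq i\). Relabel so that
\[
\Omega_i\subset\R^d\qquad\text{and}\qquad\E[f\mid\omega_i]=\omega_i.
\]
I call the elements of \(\Omega_i\) \textit{core types}. The \textit{cell} of \(v\in\Omega_i\) is the set of \(t\in\R^d\) for which \(v\) is a nearest core type. Equivalently, \(v\) maximizes \(t\cdot v-|v|^2/2\) over \(\Omega_i\).

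Call distinct \(v,v'\in\Omega_i\) \textit{neighbors} if their midpoint is strictly closer to them than to any other core type. The neighbor graph is connected. Indeed, if \(v\) and \(v'\) are not neighbors, a third core type lies in the closed ball with diameter \([v,v']\). Its distance to each of them is less than \(|v-v'|\), and induction on the distance applies.

Let \(T_i\) consist of the core types and the following \textit{auxiliary types}.
\begin{enumerate}[label=(\alph*),nosep]
\item For each core type \(v\), the points \(v\pm\varepsilon e_k\), where \(e_1,\dots,e_d\) is the standard basis.
\item For each pair of neighbors \(v,v'\), their midpoint \(w\) and the points \(w+\varepsilon z\), where \(z\) runs over a basis of \((v-v')^\perp\).
\end{enumerate}
Take \(\varepsilon>0\) so small that the points in (a) lie in the cell of \(v\) and those in (b) lie in the cells of both \(v\) and \(v'\).

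Let \(\phi_i(t)\) be a core type nearest to \(t\in T_i\). For small \(\eta>0\), define a full-support prior by starting from \(\mu_i\) and, for each auxiliary \(t\), moving mass \(\eta\) from \(\phi_i(t)\) to \(t\). Then \(\phi_i(t_i)\) has distribution \(\mu_i\). Let \(M^\eta\) be the mechanism
\[
x(t)\coloneqq f(\phi_1(t_1),\dots,\phi_n(t_n)),\qquad p_i(t)\coloneqq|\phi_i(t_i)|^2/2.
\]
Its interim allocation is \(X_i(t_i)=\phi_i(t_i)\), so it is BIC. Its cost is \(\E c(f)\), and
\begin{equation}\label{eq:cell}
U_i(t)=t\cdot v-|v|^2/2\qquad\text{whenever }t\text{ is in the cell of }v.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let a DIC mechanism with allocation rule \(y\) have the same interim utilities as \(M^\eta\). Then its interim allocation at each core type \(v\) is \(v\), and the restriction of \(y\) to core profiles is additive.
\end{lemma}

\begin{proof}
Fix \(i\). Let \(u(t,t_{-i})\) be her truthful \textit{ex post} utility and \(Y_i\) her interim allocation. For a core type \(v\) and any \(t\in T_i\), DIC gives
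\begin{equation}\label{eq:slack}
u(t,t_{-i})-u(v,t_{-i})-(t-v)\cdot y(v,t_{-i})\geq0\qquad\text{for every }t_{-i}.
\end{equation}
If \(t\) is in the cell of \(v\), then by \eqref{eq:cell} the left side has mean \((t-v)\cdot(v-Y_i(v))\). Taking \(t=v\pm\varepsilon e_k\) shows that \(Y_i(v)=v\). The mean is therefore zero for every \(t\in T_i\) in the cell of \(v\). By full support, \eqref{eq:slack} holds with equality for all such \(t\) and all \(t_{-i}\).

Now let \(v,v'\) be neighbors. Subtracting the equalities for \(t=w\) and \(t=w+\varepsilon z\), first at \(v\) and then at \(v'\), gives
\[
\varepsilon z\cdot y(v,t_{-i})=u(w+\varepsilon z,t_{-i})-u(w,t_{-i})=\varepsilon z\cdot y(v',t_{-i}).
\]
Thus \(y(v,t_{-i})-y(v',t_{-i})\) is a multiple of \(v-v'\). Lemma~\ref{lem:parallel} applies.
\end{proof}

\subsection{Letting the auxiliary types vanish}

The designer remains free to be non-additive at profiles that contain an auxiliary type. Because the cost is superlinear, this freedom is worthless once those types are rare.

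\begin{proposition}\label{prop:lower}
Let \(d\geq2\) and \(1\leq\Lambda<K_n(c)\). For all sufficiently small \(\eta\), no DIC mechanism has interim utilities \(U_i/\Lambda\) and expected cost at most \(\Cost(M^\eta)\).
\end{proposition}

\begin{proof}
Suppose such mechanisms exist along a sequence \(\eta\to0\). Multiply them by \(\Lambda\), and call the resulting allocation rules \(y^\eta\). They satisfy the hypothesis of Lemma~\ref{lem:rigid}, and
\begin{equation}\label{eq:costbound}
\E c(y^\eta/\Lambda)\leq\E c(f).
\end{equation}
The probability of each core profile converges to its positive probability in \(\Omega\). So \(y^\eta\) is bounded on core profiles and, along a subsequence, converges there to a function \(g\). This limit is additive, and \(\E c(g/\Lambda)\leq\E c(f)\) on \(\Omega\).

Let \(\mathcal B\) be the event that some type is auxiliary. For each \(\rho>0\), superlinearity provides a constant \(C_\rho\) with \(|y|\leq\rho\,c(y/\Lambda)+C_\rho\) for all \(y\). By \eqref{eq:costbound},
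\[
\E\big[|y^\eta|\mathbf 1_{\mathcal B}\big]\leq\rho\,\E c(f)+C_\rho\Pr(\mathcal B).
\]
Since \(\Pr(\mathcal B)\to0\) and \(\rho\) is arbitrary, the left side tends to zero. Passing to the limit in the interim allocations of Lemma~\ref{lem:rigid} gives \(\E[g\mid\omega_i]=\omega_i=\E[f\mid\omega_i]\). Hence \(g=Pg=Pf\), which contradicts \eqref{eq:violation}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \(K_n(c)\) is finite, dividing the mechanism of Lemma~\ref{lem:additive} by \(K_n(c)\) produces a \(K_n(c)\)-copy. So \(\Lambda_n(c)\leq K_n(c)\). Proposition~\ref{prop:lower} gives the reverse inequality for \(d\geq2\), proving (iii).

If \(c\) is symmetric, then \(K_n(c)\leq2n-1\), because \(Pf/(2n-1)\) is the average of the \(n\) functions \(\E[f\mid\omega_i]\) and \(n-1\) copies of \(-\E f\). Together with Proposition~\ref{prop:upper}, this proves (i).

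For (ii), let \(k\coloneqq\min\{n,\lfloor A^{-2}\log^2r\rfloor\}\). If \(k\geq1\), apply Lemma~\ref{lem:obstruction} with \(k\) coordinates and let the other \(n-k\) coordinates be trivial. By (iii),
\[
\Lambda_n(\|\cdot\|^\gamma)=K_n(\|\cdot\|^\gamma)\geq\frac{4k}9\geq\frac2{9A^2}\min\{n,\log^2r\}.
\]
If \(k=0\), then \(\log^2r<A^2\), and the same lower bound holds for any norm because \(\Lambda_n\geq1\).
\end{proof}

Part (iii) also shows that neither half of regularity can simply be dropped. In the examples below, the \(\omega_i\) are uniform signs and \(n\) is odd.

First take \(c(x)=|x|^\gamma\) on \(\R^2\). For \(f=e_1\operatorname{sign}(\sum_i\omega_i)\), the ratio \(\|Pf\|_\infty/\|f\|_\infty\) has order \(\sqrt n\). For \(f=e_1\mathbf 1\{\omega=(1,\dots,1)\}\), so does the ratio \(\|Pf\|_1/\|f\|_1=\E|1+\sum_i\omega_i|\). The price therefore reaches order \(\sqrt n\) as \(\gamma\to\infty\) or \(\gamma\to1\), even at rank two.

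Next take \(c(x)=\lambda_{\min}(x)^2\) on traceless symmetric matrices of size \(n+1\). This cost is homogeneous of degree two but not symmetric. For \(f=(1,\omega)(1,\omega)^\top-I\), we have \(\lambda_{\min}(f)=-1\) and \(\lambda_{\min}(Pf)=-\sqrt n\). The price is at least \(\sqrt n\), which has the order of the fourth root of the dimension.

\section{Finitely many alternatives}

I now turn to the finite social-choice environments of \citet{GGKMS} and \citet{W26}. There is a set \(\mathcal A\) of \(m\geq2\) alternatives and no cost. A type is described by an arbitrary vector of utilities in \(\R^{\mathcal A}\), and \(x(t)\) must be a lottery on \(\mathcal A\). The additive projection can now assign negative probabilities, so I relax dominance on a small event.

Call a mechanism \textit{\(\delta\)-DIC} if, for each agent \(i\), there is a set of profiles \(t_{-i}\) of probability at least \(1-\delta\) against which truth-telling is optimal for all of her types.

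\begin{theorem}\label{thm:finite}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Let \(0<\delta<1\) and \(\theta\coloneqq1/(6+2\log(m^2/\delta))\). For every BIC mechanism, there are a lottery \(b\) and a mechanism that is both BIC and \(\delta\)-DIC, with interim allocations \(\theta X_i+(1-\theta)b\) and interim payments \(\theta\bar p_i\).
\item Let \(m=2^n\) and \(1/n<\theta\leq1\). There is a BIC mechanism in an \(n\)-agent environment such that, whatever the lottery \(b\), no \((1/m)\)-DIC mechanism has interim allocations \(\theta X_i+(1-\theta)b\).
\end{enumerate}
\end{theorem}

The mechanism in (i) is payoff-equivalent to running the original with probability \(\theta\) and a fixed lottery otherwise. With nonnegative valuations, it preserves interim participation and earns the fraction \(\theta\) of the revenue. At \(\delta=1/m\), with \(m\) a power of two, the best guaranteed fraction lies between \(1/(6+6\log m)\) and \(1/\log_2m\).

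To prove (i), I add the agents' interim effects one at a time. If feasibility is threatened, I stop and let the original mechanism handle the remaining agents.

\begin{proof}[Proof of Theorem \ref{thm:finite}(i)]
Let \(L\coloneqq1+\log(m^2/\delta)\geq2\), so that \(\theta=1/(2L+4)\). Let \(\bar x\coloneqq\E x\), and define \(w\in\R^{\mathcal A}\) by \(w_a\coloneqq\bar x_a+1/m\). Put
\[
g_j\coloneqq X_j(t_j)-\bar x,\qquad S_k\coloneqq\sum_{j\leq k}g_j,\qquad H_k\coloneqq\E[x\mid t_{k+1},\dots,t_n]-\bar x,
\]
so that \(H_n=0\). Coordinatewise, \(g_j\geq-w\) and \(H_k\geq-w\). Let \(\tau\) be the first \(k\) at which \(S_k\geq-Lw\) fails, or \(n\) if there is none. Charge agent \(i\) the payment \(\theta\bar p_i(t_i)\), and choose
\[
x'\coloneqq w/2+\theta(S_\tau+H_\tau).
\]
The coordinates of \(x'\) sum to one. They are nonnegative because \(S_\tau+H_\tau\geq-(L+2)w\).

To compute the interim allocations, write
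\[
S_\tau+H_\tau=\sum_j\mathbf 1\{\tau\geq j\}\,g_j+\sum_k\mathbf 1\{\tau=k\}\,H_k.
\]
The event \(\{\tau\geq j\}\) depends only on \(t_1,\dots,t_{j-1}\), and \(\{\tau=k\}\) only on \(t_1,\dots,t_k\). Condition on \(t_i\). By independence, the terms with \(j\neq i\) and those with \(k\geq i\) have mean zero. The term \(j=i\) has mean \(\Pr(\tau\geq i)g_i\), and each term \(k<i\) has mean \(\Pr(\tau=k)g_i\). Hence
\[
\E[x'\mid t_i]=w/2+\theta g_i=\theta X_i(t_i)+(1-\theta)b,\qquad b\coloneqq\frac{w/2-\theta\bar x}{1-\theta}.
\]
The vector \(b\) is a lottery because \(\theta\leq1/2\). It follows that the mechanism is BIC.

Now fix \(i\), and suppose that \(t_{-i}\) satisfies
\begin{equation}\label{eq:good}
\sum_{j\leq k,\ j\neq i}g_j\geq-(L-1)w\qquad\text{for every }k.
\end{equation}
Whatever \(i\) reports, \(\tau=n\) and \(x'=w/2+\theta S_n\). As in Lemma~\ref{lem:additive}, truth-telling is then optimal for all of her types. It remains to bound the probability that \eqref{eq:good} fails.

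Fix an alternative \(a\) with \(\bar x_a>0\); the other coordinates of every \(g_j\) are zero. The variables \(Y_j\coloneqq X_j(t_j)_a/\bar x_a\) are independent and nonnegative, with mean one. Jensen's inequality, under the probability with density \(x_a/\bar x_a\), gives
\[
\sum_j\E[Y_j\log Y_j]=\E\Big[\frac{x_a}{\bar x_a}\log\prod_jY_j\Big]\leq\log\E\Big[\frac{x_a}{\bar x_a}\prod_jY_j\Big]\leq\log\frac1{\bar x_a}.
\]
For \(y\geq0\), we have \(e^{1-y}-2+y\leq y\log y-y+1\): both sides vanish to first order at \(y=1\), and their second derivatives satisfy \(e^{1-y}\leq1/y\). Hence \(1\leq\E e^{1-Y_j}\leq\exp(\E[Y_j\log Y_j])\). The process \(\exp\big(\sum_{j\leq k,j\neq i}(1-Y_j)\big)\) is therefore a submartingale whose final mean is at most \(1/\bar x_a\).

Put \(v\coloneqq1/(m\bar x_a)\), so that \(w_a/\bar x_a=1+v\). By Doob's inequality, coordinate \(a\) violates \eqref{eq:good} with probability at most
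\[
mv\,e^{-(L-1)(1+v)}\leq me^{-(L-1)}=\delta/m.
\]
A union bound over the alternatives completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(ii)]
Let \(\mathcal A=\{\pm1\}^n\), and define \(\chi_i\in\R^{\mathcal A}\) by \(\chi_i(a)=a_i\). Agent \(i\) has core types \(\pm\chi_i\) and auxiliary types \(\pm z\), where \(z\) runs over a basis of \(\chi_i^\perp\). Label each type by its sign \(\phi_i(t_i)\in\{\pm1\}\). Each auxiliary type has probability \(\eta\), and the two core types share the rest equally. The mechanism that chooses the alternative \((\phi_i(t_i))_i\) and charges nothing has
\[
X_i(t_i)=(\mathbf 1+\phi_i(t_i)\chi_i)/m,
\]
and so it is BIC.

Suppose that \((1/m)\)-DIC mechanisms with the stated interim allocations exist along a sequence \(\eta\to0\). The probability of each core profile \(t_{-i}\) tends to \(2/m\), so truth-telling is eventually optimal against all of them. Subtract \(p_i(\chi_i,t_{-i})\) from \(i\)'s payments. The incentive constraints then bound her payments against core profiles. Passing to a subsequence yields a lottery \(b\), an allocation rule \(y\), and payments for which truth-telling is optimal against every core \(t_{-i}\). The uniform average of \(y(t_i,t_{-i})\) over core \(t_{-i}\) is \(\theta X_i(t_i)+(1-\theta)b\). Let \(\hat p_i(t_i)\) be the corresponding average payment.

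Draw an arc from type \(t\) to report \(t'\) if \(t\) is auxiliary or the two have the same label. Along an arc, \(t\cdot(X_i(t)-X_i(t'))=0\). The average slack in that incentive constraint is therefore \(\hat p_i(t')-\hat p_i(t)\geq0\). The arcs form a strongly connected graph, so \(\hat p_i\) is constant. Hence the constraint along every arc binds at every core \(t_{-i}\).

In particular, both \(z\) and \(-z\) are indifferent between the reports \(\chi_i\) and \(-\chi_i\). Subtracting the two indifference conditions shows that \(y(\chi_i,t_{-i})-y(-\chi_i,t_{-i})\) is orthogonal to every \(z\), and so is a multiple of \(\chi_i\). By Lemma~\ref{lem:parallel}, \(y\) is additive on core profiles. At the core profile with labels \(\omega\), it therefore equals
\[
y^0+\frac\theta m\sum_i\omega_i\chi_i,\qquad\text{where }y^0\coloneqq\frac\theta m\mathbf 1+(1-\theta)b.
\]
Since \(y^0\) is a lottery, some alternative has \(y^0_a\leq1/m\). At \(\omega=-a\), that alternative receives probability at most \((1-\theta n)/m<0\), a contradiction.
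\end{proof}

\section{Relation to the literature}

\citet{MV10} prove BIC-DIC equivalence for single-object auctions, \citet{GGKMS} extend it to scalar linear social-choice environments, and \citet{KL19} treat certain nonlinear utilities. The proof of \citeauthor{GGKMS}, building on \citet{GKRS}, minimizes a quadratic criterion subject to the interim constraints and feasibility. Without feasibility constraints, the least-squares rule with given interim allocations is the additive projection of \citet{Hoe48} and \citet{Haj68}. My results measure how far that idea carries with arbitrary types and a non-quadratic cost.

The closest work is \citet{W26}, who proves that equivalence holds in every finite environment if and only if the incentive rank is at most one. Theorems~\ref{thm:main} and~\ref{thm:finite} give sharp orders for the loss at higher ranks. Corollary~\ref{cor:quadratic} is consistent with his theorem because it fixes the technology, which he allows to vary. I borrow from his full-support extension the device of assigning rare types to core reports while preserving the distribution of those reports, as well as his normalization of payments. Restrictions on how allocations can jump across an indifference boundary also drive the negative results of \citet{JMMZ} and \citet{MV19}.

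Earlier quantitative comparisons with multidimensional types largely concern revenue in auctions. \citet{Y17} and \citet{Yin26} establish strict gaps, while \citet{Y15} and \citet{CDW} obtain constant-factor approximations when values are independent across items. The bounds here allow public outcomes and arbitrary dependence among the components of an agent's type, and they reproduce every BIC mechanism type by type. They have limits of their own. Theorem~\ref{thm:main} allows outcomes of either sign and imposes no hard constraint on them, Theorem~\ref{thm:finite} relaxes dominance, and both preserve participation only at the interim stage. The sharpness in Corollary~\ref{cor:values} is over all linear objectives; I do not determine the sharp rate for profit alone. The relaxation in Theorem~\ref{thm:finite} is in the spirit of the \textit{ex post} stability of large games in \citet{Kal04}, but it requires neither a large population nor anonymity.

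The analytic tools come from Banach space theory. For uniform signs, \citet{P80} bounds the \(K\)-convexity constant of an \(r\)-dimensional space by \(O(\log r)\), and \citet{B84} shows that this is sharp. Proposition~\ref{prop:K} follows the proof of \citet{BM87}, as presented by \citet{IRRRY}, and Lemma~\ref{lem:small} is Marcinkiewicz's truncation argument. With uniform signs, \(N_z\) is an average for all \(z\in[-1,1]\), so Bernstein's inequality applies at the interior point zero. With general priors, only \(z\geq0\) is available, and Markov's endpoint inequality introduces the second logarithm. Lemma~\ref{lem:obstruction} shows that this second logarithm is necessary. Its construction follows Bourgain's pattern of a supremum norm and random sparsification, applied to an analogue of the approximation of the OR function in \citet{NS94}. The dimension \(e^{O(\sqrt n)}\) parallels the known bound on the approximate rank of set disjointness \citep{BdW01,AA05}. Through Theorem~\ref{thm:main}(iii), these geometric quantities become the exact worst-case price of dominant strategies.

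\end{document}
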